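\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\inv}{\operatorname{inv}}

\title{Permutations with Nearly Monotone Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinhardt showed that the Gessel--Reutenauer map from permutations to multisets of necklaces is injective when each block is required to ascend or to descend. We allow an arbitrary pattern in each block. If $d$ adjacent transpositions suffice to make all the patterns monotone, then every fibre has at most $20^d$ elements, whatever the number and sizes of the blocks. This answers a question of Steinhardt. Fibres of size $3^d$ occur already with two blocks, and $3$ is the exact maximum for $d=1$. We also show that a family of patterns has uniformly bounded fibres only if $d$ is bounded on it.
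\end{abstract}

\section{Introduction}

We study how much of a permutation can be recovered from its cycles once each entry has been replaced by the block containing it. Write $[n]=\{1,\ldots,n\}$. Let $A=(a_1,\ldots,a_k)$ be a composition of $n$, and cut $[n]$ into consecutive \emph{blocks} $A_1,\ldots,A_k$ of these sizes. The elements of $A_c$ have \emph{color} $c$. Replacing every entry in the cycle form of $\pi\in S_n$ by its color gives a multiset $\Phi(\pi)$ of cyclic words. Such words are called \emph{necklaces}, and a multiset of them is an \emph{ornament}.

Gessel and Reutenauer \cite{GR} proved that $\Phi$ is injective on the permutations that ascend in every block. The main theorem of Steinhardt \cite[Theorem 2.3]{Ste} says that $\Phi$ is still injective when a prescribed set of blocks descends and the others ascend, and it identifies the image. Closely related bijections are due to Reiner \cite{Rei}, to Gessel, Restivo and Reutenauer \cite{GRR}, and to Archer and Elizalde \cite{AE}. Recent applications include \cite{AEGR,DE,Eli}. All of these bijections rely on monotone blocks.

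Now let $\tau=(\tau_1,\ldots,\tau_k)$, with $\tau_c\in S_{a_c}$, be a list of arbitrary patterns. An \emph{$(A,\tau)$-permutation} is one whose values on each $A_c$ are in the same relative order as $\tau_c$. Steinhardt \cite[Section 4]{Ste} found that $\Phi$ need not be injective on these. He asked whether its fibres are bounded when both the number of blocks and the number of inversions of each $\tau_c$ are bounded. He also proposed studying a coarser map $\Phi'$, which records only the multiset of infinite color sequences read around the cycles from the $n$ starting points. We know of no earlier answer for either map.

Define the \emph{defect} of $\tau$ to be
\[
d(\tau)=\sum_{c=1}^k\min\Bigl\{\inv(\tau_c),\ \binom{a_c}{2}-\inv(\tau_c)\Bigr\}.
\]
This is the least number of adjacent transpositions that makes every pattern monotone. Our main result is the following.

\newtheorem*{restA}{Theorem \ref{upper}}
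\begin{restA}
On the $(A,\tau)$-permutations, every fibre of $\Phi'$, and hence of $\Phi$, has at most $20^{d(\tau)}$ elements.
\end{restA}

The case $d(\tau)=0$ is the injectivity in Steinhardt's theorem. The general case answers his question without his restriction on the number of blocks. Exponential growth is the correct order.

\newtheorem*{restB}{Theorem \ref{lower}}
\begin{restB}
For every $d\ge1$ there is a pair $(A,\tau)$ of defect $d$, with two blocks of which the second ascends, such that $\Phi$ has a fibre with at least $3^d$ elements.
\end{restB}

Proposition \ref{one} shows that this is exact for $d=1$. We have not determined the exact maximum for $d\ge2$.

The hypothesis of bounded defect cannot be weakened. For a single pattern $\tau$, let $N(\tau)$ be the largest size of a fibre of $\Phi$ when the first block has pattern $\tau$ and is followed by any monotone blocks.

\newtheorem*{restC}{Theorem \ref{converse}}
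\begin{restC}
We have $N(\tau)=1$ if and only if $\tau$ is monotone. In general $N=N(\tau)$ satisfies
\[
\log_{20}N\le d(\tau)\le 2(N+1)^2(1+10\log_2N)^2 .
\]
Thus $N$ is bounded on a set of patterns if and only if the defect is.
\end{restC}

Several ingredients come from earlier work. The order on signed walks is that of \cite{Ste}. Our base word is a signed version of the extended Burrows--Wheeler transform \cite{CDP,GRR,MRRS}. Following a pair of neighbors backwards until their letters differ is familiar from the study of irreducible longest common prefixes \cite{KMP}. Finally, ornaments are the orbits of a Young subgroup acting by conjugation. He \cite[Corollary 2.6 and Proposition 3.4]{He} classified such orbits in all Coxeter groups, and Lemma \ref{swaps} is close in spirit to his reduction to elements of minimal length. That lemma alone gives a bound depending on $n$; our main task is to remove this dependence.

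Section \ref{sec:upper} proves the upper bounds, and Section \ref{sec:lower} constructs large fibres. Section \ref{sec:open} discusses what remains open. The terminology is collected in Section \ref{sec:glossary}.

\section{The Upper Bound}\label{sec:upper}

We start with an example. Take $A=(4,2)$ and $\tau=(1324,12)$, so that the defect is $1$. The three $(A,\tau)$-permutations
\begin{gather*}
253614=(3)(1\,2\,5)(4\,6),\qquad 152634=(1)(2\,5\,3)(4\,6),\\
154623=(1)(3\,4\,6)(2\,5)
\end{gather*}
all have the ornament $(1)(112)(12)$. For each of them, list the colors of $\pi^{-1}(1),\ldots,\pi^{-1}(6)$. The results are $211211$, $112211$ and $122111$.

The ornament supplies a word of its own. Its six infinite color sequences, in increasing order, are
\[
1^\infty,\quad(112)^\infty,\quad(121)^\infty,\quad(12)^\infty,\quad(211)^\infty,\quad(21)^\infty,
\]
and the last symbols of their periods spell $121211$. Each of the three words above comes from this one by exchanging two adjacent letters. Moreover, all three exchanges take place at or next to the second gap, where $\tau_1$ has its inversion. We will see that in general at most $d$ exchanges are needed, and that they can be located by a short search starting from the inversions.

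\begin{theorem}\label{upper}
On the $(A,\tau)$-permutations, every fibre of $\Phi'$, and hence of $\Phi$, has at most $20^{d(\tau)}$ elements.
\end{theorem}

Fix $A$ and $\tau$, and put $d=d(\tau)$. Let $S$ be the set of colors $c$ with $\inv(\tau_c)>\frac12\binom{a_c}{2}$. Let $\pi$ be an $(A,\tau)$-permutation. We call the elements of $[n]$ \emph{vertices} when $\pi$ acts on them.

Let $\kappa\in S_n$ be the permutation that preserves each block and has on $A_c$ the pattern $\tau_c$ if $c\notin S$, and the complement of $\tau_c$ if $c\in S$. It has $d$ inversions. For $x,y\in A_c$, the values $\kappa(x),\kappa(y)$ are in the same order as $\pi(x),\pi(y)$ if $c\notin S$, and in the opposite order if $c\in S$. Put
\[
K=\{j\in[n-1]:\kappa([j])\ne[j]\}.
\]
A reduced word for a permutation $u$ contains the transposition $(j\ j+1)$ exactly when $u([j])\neq[j]$. Hence $|K|\le d$.

The \emph{walk} of a vertex $x$ is $W(x)=(c_0,c_1,\ldots)$, where $c_t$ is the color of $\pi^t(x)$. The \emph{template} $\Phi'(\pi)$ is the multiset of all $n$ walks; it is determined by $\Phi(\pi)$. To obtain the \emph{signed walk}, negate $c_t$ whenever an odd number of $c_0,\ldots,c_{t-1}$ lie in $S$. We order walks by the lexicographic order of their signed walks. Two properties follow at once.
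\begin{itemize}
\item[(W1)] A vertex of smaller color has a smaller walk.
\item[(W2)] For $x,y\in A_c$, we have $W(x)=W(y)$ if and only if $W(\pi x)=W(\pi y)$. Otherwise these two pairs of walks are in the same order if $c\notin S$, and in opposite orders if $c\in S$.
\end{itemize}

The \emph{letter} of $x$ is the color of $\pi^{-1}(x)$. Since walks are periodic, it is determined by $W(x)$. The \emph{word} of $\pi$ lists the letters of $1,\ldots,n$. It determines each set $\pi(A_c)$, and therefore determines $\pi$.

List the vertices as $x_1,\ldots,x_n$ in increasing order of their walks, breaking ties by the usual order, and put $r(x_i)=i$. By (W1), $r$ preserves each block. The letters of $x_1,\ldots,x_n$ form the \emph{base word}. \emph{Gap} $j$ lies between positions $j$ and $j+1$. It is a \emph{cut} if $W(x_j)\ne W(x_{j+1})$, and a \emph{corner} if $x_j$ and $x_{j+1}$ have different letters. Every corner is a cut.

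Suppose that $j,j+1\in A_c$ and that $j$ is the $i$th element of $A_c$. Let $p<q$ be the positions of the $i$th and $(i+1)$st occurrences of $c$ in the base word, counting from the left if $c\notin S$ and from the right if $c\in S$. The \emph{span} of gap $j$ is the set of gaps $p,\ldots,q-1$, and its \emph{interior} is the set of positions strictly between $p$ and $q$. From (W2) we obtain:
\begin{itemize}
\item[(W3)] Suppose $j$ is a cut. Then $W(x_p)\ne W(x_q)$. If $x,y\in A_c$ and $r(x)\le j<r(y)$, then one of $r(\pi x),r(\pi y)$ is at most $p$ and the other is at least $q$.
\end{itemize}
A span is \emph{long} if it has more than one gap. Its first and last gaps are then distinct corners, and either of them determines $j$.

If a gap $g$ is not a corner, then $\{g\}$ is the span of exactly one gap, which we denote by $g^\downarrow$. The \emph{end} of a gap $j$ is the first corner in the sequence $j,j^\downarrow,j^{\downarrow\downarrow},\ldots$, if there is one. Note that cuts, corners, spans and ends depend only on $\tau$ and the template.

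Next, sort the list $x_1,\ldots,x_n$ into $1,\ldots,n$ by interchanging neighbors, each pair of vertices at most once. Fix one way of doing this for each $\pi$. A gap is \emph{crossed} if some interchange takes place at it; equivalently, $j$ is crossed if $\{x_1,\ldots,x_j\}\ne[j]$. An interchange of two vertices with different letters is a \emph{swap}. The swaps turn the base word into the word of $\pi$.

A position is \emph{touched} if it takes part in a swap. A gap is a \emph{source} if its span is long and its interior consists of touched positions. A source is \emph{live} if all gaps in its span are crossed.

\begin{lemma}\label{swaps}
There are at most $d$ swaps.
\end{lemma}

\begin{lemma}\label{parents}
Every crossed corner is adjacent to a touched position. It is also the end of an element of $K$ or of a live source.
\end{lemma}

We also need a way to count local rearrangements. A \emph{type} is a pair $(s,u)$ with $s\ge1$ and $u\in S_{s+1}$. Call $g\in[s]$ \emph{idle} if $u([g])=[g]$. If $i$ values of $g$ are idle, the \emph{cost} of the type is $\inv(u)+2i$.

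\begin{lemma}\label{types}
Let $(s,u)$ have cost $\ell$. Then $s\le\ell$, and any expression for $u$ in which all $s$ adjacent transpositions occur has at least $\ell$ factors. There are at most $4^{\ell-1}$ types of cost $\ell$.
\end{lemma}

The three lemmas are proved at the end of this section.

\begin{proof}[Proof of Theorem \ref{upper}]
Fix a template and let $\pi$ belong to its fibre. We describe a search that knows only $\tau$ and the template, and that identifies $\pi$ by asking questions. We then count the possible sequences of answers.

\smallskip\noindent\emph{Clusters.}
A \emph{cluster} is a maximal interval $Q=\{l,\ldots,m\}$ of touched positions. Its \emph{inner gaps} are $l,\ldots,m-1$. Its \emph{outer gaps} are $l-1$ and $m$, when these exist. Different clusters have no gap in common. By Lemma \ref{parents}, every crossed corner is a gap of a cluster. Conversely, the first swap made in $Q$ takes place at an inner gap that is a crossed corner.

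The interior of a source lies in a single cluster, and we call it a source of that cluster. Its span consists of gaps of the cluster. We call the source \emph{inner} if these are all inner gaps. An outer gap of $Q$ lies in the span of at most one source of $Q$, since it must be the first or last gap of that span.

Cut $Q$ at the inner gaps where no swap occurs. This divides it into $h_Q\ge1$ \emph{segments}, each with at least two positions. The swaps in a segment with $s+1$ positions multiply to a permutation $u$, so each segment has a type $(s,u)$. By Lemmas \ref{swaps} and \ref{types},
\begin{equation}\label{cost}
\text{the costs of all segments of all clusters sum to at most }d.
\end{equation}
The \emph{record} of $Q$ at one of its gaps $e$ is the list of the types of its segments, from left to right, together with the place of $e$ among the gaps of $Q$. Given $e$, the record determines $Q$, its sources, and the letters of the word of $\pi$ on $Q$.

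\smallskip\noindent\emph{The search.}
We keep a set of gaps called \emph{seeds}, initially $K$. As long as there is an unprocessed seed, we process the smallest one. If it has no end, we do nothing. If it has an end $e$, we say that $e$ has been \emph{reached} and take the following two steps.
\begin{enumerate}
\item If $e$ is not a gap of a known cluster, ask whether it is a gap of any cluster. The answer is either ``no'' or the record of that cluster at $e$. In the second case the cluster becomes \emph{known} and its inner sources become seeds.
\item If $e$ is now an outer gap of a known cluster and lies in the span of a source of that cluster, this source becomes a seed.
\end{enumerate}
No seed is processed twice, so the search stops.

\smallskip\noindent\emph{Every cluster is found.}
Let $U$ be the set of crossed corners that are never reached. Let $\Lambda$ be the set of live sources that never become seeds. By Lemma \ref{parents}, each element of $U$ is the end of an element of $\Lambda$. Thus $|U|\le|\Lambda|$.

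We now construct an injection from $\Lambda$ to $U$. Let $j\in\Lambda$. If the cluster of $j$ stays unknown, send $j$ to the first gap of its span. This is a crossed corner, and it is not reached because of step 1. If the cluster of $j$ becomes known, then $j$ is not inner, and we send it to an outer gap in its span. This is a crossed corner, and it is not reached because of step 2. The map is injective by the remarks on spans and outer gaps above. Since $|U|\le|\Lambda|$, it is a bijection.

Suppose that some cluster stays unknown. Its rightmost crossed corner lies in $U$. That corner is not the first gap in the span of a live source of the cluster, because the last gap of such a span is a crossed corner further right. This contradicts surjectivity.

So every cluster is found. The word of $\pi$ agrees with the base word outside the clusters, so the answers determine $\pi$. Surjectivity now also shows that $U$ contains only outer gaps. In particular, every inner corner at which a swap occurs is reached.

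\smallskip\noindent\emph{The number of questions.}
Let $\rho_Q$ be the number of gaps of $Q$ that are reached. Sending each inner source to the first gap of its span is an injection into the inner corners, and it misses the rightmost one. Hence $Q$ has fewer inner sources than inner corners. At most $h_Q-1$ of the inner corners are not reached, and each reached outer gap adds at most one seed. Therefore $Q$ adds at most $\rho_Q+h_Q-2$ seeds.

On the other hand, at least $\rho_Q$ seeds end at gaps of $Q$, and only the first of these leads to a question. The number of questions is thus at most
\begin{equation}\label{questions}
|K|+\sum_Q(\rho_Q+h_Q-2)-\sum_Q(\rho_Q-1)=|K|+\sum_Q(h_Q-1).
\end{equation}

\smallskip\noindent\emph{Counting the answers.}
Put $\xi=1/12$ and $\lambda=5/3$. Lemma \ref{types} gives
\begin{align*}
R&:=\sum_{(s,u)}\xi^{\operatorname{cost}(s,u)}\le\frac{\xi}{1-4\xi}=\frac18,\\
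R_1&:=\sum_{(s,u)}s\,\xi^{\operatorname{cost}(s,u)}\le\frac{\xi}{(1-4\xi)^2}=\frac3{16}.
\end{align*}
Give a record with $h$ segments of total cost $\ell$ the weight $\xi^\ell\lambda^{h-1}$, and give ``no'' the weight $1$. A cluster with segment types $(s_1,u_1),\ldots,(s_h,u_h)$ has at most $s_1+\cdots+s_h+h+1$ gaps. So the total weight of all possible records is at most
\begin{align*}
\sum_{h\ge1}\lambda^{h-1}\bigl(hR_1R^{h-1}+(h+1)R^h\bigr)
&=\frac{R_1+R}{(1-\lambda R)^2}+\frac{R}{1-\lambda R}\\
&\le\frac{180}{361}+\frac{57}{361}<\frac23 .
\end{align*}
The weights of all answers therefore sum to less than $\lambda$.

Now answer the questions independently at random, choosing each answer with probability equal to its weight divided by $\lambda$, and abandoning the search with the remaining probability. By \eqref{cost} and \eqref{questions}, the complete sequence of answers belonging to $\pi$ occurs with probability at least
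\[
\xi^d\,\lambda^{\sum_Q(h_Q-1)}\,\lambda^{-|K|-\sum_Q(h_Q-1)}\ge(\xi/\lambda)^d=20^{-d}.
\]
The answers given so far determine the next question and whether the search has stopped, and a complete sequence of answers determines $\pi$. These events are therefore disjoint for different members of the fibre, and there are at most $20^d$ of them.
\end{proof}

It remains to supply the proofs of the lemmas.

\begin{proof}[Proof of Lemma \ref{swaps}]
Let $I$ be the set of pairs of vertices that $r$ and the usual order rank oppositely. These are the pairs that get interchanged. Because of the way ties were broken, the two vertices of such a pair have different walks. Let $J$ be the set of pairs with different walks that $r$ and $\kappa$ rank oppositely. Since $r$ and $\kappa$ preserve the blocks, the two vertices of a pair in $I$ or $J$ have the same color.

By (W2) and the definition of $\kappa$,
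\begin{equation}\label{IJ}
\{x,y\}\in J\iff\{\pi x,\pi y\}\in I\qquad\text{for $x,y$ of the same color.}
\end{equation}
Thus $\pi$ maps $J$ bijectively onto the pairs in $I$ with equal letters, and the number of swaps is $|I|-|J|$. Each pair in $I\setminus J$ is an inversion of $\kappa$, so $|I|-|J|\le d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{parents}]
The letter at an untouched position never changes. If both positions adjacent to a corner were untouched, an interchange at that corner would be a swap, which is absurd. This proves the first statement.

Next let $j\notin K$ be a crossed cut. We claim that $j$ has a span, that all gaps of this span are crossed, and that all interior positions are touched. Put $X=\{x_1,\ldots,x_j\}$. Since $X\ne[j]$ and $\kappa([j])=[j]$, we have $\kappa(X)\ne[j]$. Hence there are $x\in X$ and $y\notin X$ with $\kappa(x)>\kappa(y)$. Their walks differ because $j$ is a cut, so $\{x,y\}\in J$. In particular they have a common color $c$, and $r(x)\le j<r(y)$ gives $j,j+1\in A_c$.

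By (W3), the vertices $\pi x$ and $\pi y$ start on opposite sides of the span of $j$. By \eqref{IJ}, they are eventually interchanged. So every gap of the span is crossed, and every interior position is occupied at some time by one of these two vertices. Both have letter $c$, while no interior position has letter $c$ in the base word. The claim follows.

Now let $j_0$ be a crossed corner. Given a crossed cut $j_i$, stop if $j_i\in K$. Stop also if its span is long, in which case $j_i$ is a live source by the claim. Otherwise its span is a single gap $j_{i+1}$, which is crossed by the claim and is a cut by (W3). This gap is not a corner, and $j_{i+1}^\downarrow=j_i$. If $j_a=j_b$ with $a<b$, then applying $\downarrow$ repeatedly gives $j_0=j_{b-a}$, which is impossible since $j_0$ is a corner. So the process stops, and its last term has end $j_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{types}]
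Let $i$ be the number of idle values. A reduced word for $u$ uses exactly the $s-i$ transpositions that are not idle. Hence $s-i\le\inv(u)=\ell-2i$, so $s\le\ell-i$.

Any expression for $u$ contains a reduced word for $u$ as a subword. If $g$ is idle, then $(g\ g+1)$ does not occur in that subword. Nor can it occur exactly once in the whole expression, since $u$ would then move an element out of $[g]$. So an expression using every adjacent transposition has at least $\inv(u)+2i$ factors.

For the count, fix $\ell$ and $i$. Form the sequence
\[
\#\{h>g:u(h)<u(g)\},\qquad g=1,\ldots,s,
\]
and pad it with zeros to length $\ell-i$. Its sum is $\ell-2i$. It determines $u$ up to trailing fixed points, hence determines $s-i$, and so determines $(s,u)$. When $i=0$ its first entry is positive. The number of types is therefore at most
\[
\binom{2\ell-2}{\ell-1}+\sum_{1\le i\le\ell/2}\binom{2\ell-3i-1}{\ell-2i}.
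\]
This is $1$ for $\ell=1$. For $\ell\ge2$ it is at most $2^{2\ell-3}+2^{2\ell-1}/7<4^{\ell-1}$.
\end{proof}

For defect one the argument gives the exact bound, and it shows that the opening example is extremal.

\begin{proposition}\label{one}
Suppose $d(\tau)=1$, so that $K=\{j\}$, and fix a template. If $j$ has no end, the fibre has at most one element. If $j$ has end $e$, then the word of each element of the fibre arises from the base word by one swap at $e-1$, $e$ or $e+1$. In particular, every fibre of $\Phi'$ or $\Phi$ has at most three elements.
\end{proposition}

\begin{proof}
There is at most one swap. If there is one, at gap $g$, the search finds the cluster $\{g,g+1\}$ from its only initial seed $j$. Thus $j$ has an end, which is $g-1$, $g$ or $g+1$.

Suppose instead that there is no swap, so that the word of $\pi$ is the base word. We must show that $j$ has no end. We have $|I|=|J|$. The only inversion of $\kappa$ is $\{j,j+1\}$, and if these two vertices had different walks, then $I$ and $J$ would differ in exactly this pair. Hence $W(j)=W(j+1)$ and $I=J$. By \eqref{IJ}, $\pi$ maps $I$ to itself. The two vertices of a pair in $I$ would then have equal colors forever, although their walks differ. So $I$ is empty, $r$ is the identity, and $j$ is not a cut.

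By (W3), if $g$ is not a cut then neither is $g^\downarrow$. The sequence $j,j^\downarrow,\ldots$ therefore contains no corner.
\end{proof}

\section{The Two Constructions}\label{sec:lower}

Both lower bounds rest on the next lemma. In this section $\tau\in S_a$ is a single pattern and $\theta=\tau^{-1}$. Suppose that $[a]$ is cut into consecutive intervals $B_1,\ldots,B_l$, called \emph{classes}, each declared ascending or descending. Call $w\in S_a$ \emph{admissible} if $\theta w$ is monotone on each class in the declared direction. Write $\Phi_B(w)$ for the ornament of $w$ when $[a]$ is colored by classes.

\begin{lemma}\label{simulate}
Suppose that $M$ admissible permutations have the same image under $\Phi_B$. Then $\Phi$ has a fibre with at least $M$ elements for some choice of three blocks, of which the first has pattern $\tau$, the second descends and the third ascends. The second block is absent if all classes ascend.
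\end{lemma}

\begin{proof}
Let $w$ be admissible, put $\sigma=\theta w$, and let $c(y)$ be the index of the class containing $y$. We construct a permutation $\hat w$ of an ordered set. The first block is $[a]$. The second has an element $y^*$ for each $y$ in a descending class. The third consists of the pairs $(y,t)$ with $y\in[a]$ and $1\le t\le c(y)$. The sizes of these blocks do not depend on $w$.

For $x\in[a]$ and $y=\tau(x)$, let $\hat w$ act by
\[
x\mapsto(y,c(y))\mapsto(y,c(y)-1)\mapsto\cdots\mapsto(y,1)\mapsto y^*\mapsto\sigma(y),
\]
where $y^*$ is skipped if the class of $y$ ascends. Order the first block as usual, and the second by decreasing $\sigma(y)$. Order the third first by $t$, and then by the position of $\hat w(y,1)$ in the first two blocks.

Then $\hat w$ descends on the second block and ascends on the third. Within any one class, the position of $\hat w(y,1)$ increases with $y$, by admissibility. So the position of $(y,c(y))$ increases with $y$ throughout $[a]$, and $\hat w$ has pattern $\tau$ on the first block.

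The first return of $\hat w$ to $[a]$ is $\sigma\tau$, so $\hat w$ determines $w$. Finally, the cycle through $(y,c(y))$ continues to $(w(y),c(w(y)))$. Hence $\Phi(\hat w)$ is obtained from $\Phi_B(w)$ by replacing each color $c$ by the word $3^c1$ if $B_c$ ascends, and by $3^c21$ if it descends.
\end{proof}

\begin{theorem}\label{lower}
For every $d\ge1$ there is a pair $(A,\tau)$ of defect $d$, with two blocks of which the second ascends, such that $\Phi$ has a fibre with at least $3^d$ elements.
\end{theorem}

\begin{proof}
First take the pattern $1324$, with ascending classes $\{1,2\}$ and $\{3,4\}$. For $w=1324$, $1432$ and $3214$, we get $\theta w=1234$, $1423$ and $2314$. So all three are admissible, and each has ornament $(1)(12)(2)$.

Now take the direct sum of $d$ copies of $1324$, which has defect $d$, with $2d$ ascending classes of size two. Choosing one of the three permutations in each copy gives $3^d$ admissible permutations with one ornament. Apply Lemma \ref{simulate}.
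\end{proof}

\begin{theorem}\label{converse}
We have $N(\tau)=1$ if and only if $\tau$ is monotone. In general $N=N(\tau)$ satisfies
\[
\log_{20}N\le d(\tau)\le 2(N+1)^2(1+10\log_2N)^2 .
\]
Thus $N$ is bounded on a set of patterns if and only if the defect is.
\end{theorem}

\begin{proof}
Theorem \ref{upper} gives the first inequality, and gives $N=1$ for monotone $\tau$. Call $p\in[a-1]$ a \emph{break} if $|\theta(p+1)-\theta(p)|\ge2$, and let $m$ be the number of breaks. The breaks divide $[a]$ into $m+1$ \emph{pieces}. On each piece $\theta$ is monotone and takes consecutive values. We bound first the number of pieces and then their lengths.

For a break $p$, let $q$ be the index such that $\theta(q)$ differs from $\theta(p)$ by one and lies between $\theta(p)$ and $\theta(p+1)$. Every index belongs to at most four of the triples $\{p,p+1,q\}$. So each triple meets at most nine others, and we can select at least $m/10$ disjoint triples.

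For each selected triple, make $\{p,p+1\}$ a class, ascending if $\theta(p)<\theta(p+1)$ and descending otherwise. Let all other classes be singletons. Choose one of the transpositions $(p\ q)$ and $(p+1\ q)$ for each selected triple, and let $w$ be their product. All such $w$ are admissible and have the same ornament. By Lemma \ref{simulate},
\begin{equation}\label{breaks}
N\ge2^{\lceil m/10\rceil}.
\end{equation}
A pattern that is not monotone has $m\ge1$, so the first assertion is proved.

Call a piece of length $L\ge2$ \emph{exposed} if it is increasing and forms an inversion of $\theta$ with some index $q$ outside it, or if it is decreasing and forms a non-inversion with such an index. We claim that an exposed piece satisfies
\begin{equation}\label{exposed}
N\ge\lfloor(L-1)/2\rfloor .
\end{equation}
Reversing the positions of $\theta$, or complementing its values, preserves exposed pieces. It also preserves the largest $M$ available in Lemma \ref{simulate}: in both cases we flip the direction of every class, and in the first case we also reverse the classes and conjugate $w$ by the reversal. So we may assume that the piece $y_1<\cdots<y_L$ is increasing, that $q<y_1$, and that $\theta(q)>\theta(y_L)$.

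Take $q$ as large as possible, and let $D$ be the set of indices strictly between $q$ and $y_1$. Then $\theta$ is less than $\theta(y_1)$ on $D$. Make
\[
C=\{q\}\cup D\cup\{y_1,\ldots,y_{L-1}\}
\]
an ascending class, and let all other classes be singletons.

For $2\le v\le L-1$, let $w_v$ be the admissible permutation that sends $y_L$ to $y_v$ and fixes everything outside $C\cup\{y_L\}$. In increasing order of $\theta$, the set $C\cup\{y_L\}$ consists of the elements of $D$, followed by $y_1,\ldots,y_L$, followed by $q$. Write $y_{L+1}=q$. Then $w_v$ maps $\{q\}\cup D$ onto $D\cup\{y_1\}$ in a way that does not depend on $v$, and
\[
w_v(y_i)=\begin{cases}y_{i+1},&1\le i\le v-2,\\ y_{i+2},&v-1\le i\le L-1.\end{cases}
\]
If $v\equiv L-1\pmod2$, the cycle through $y_L$ is
\[
(y_L,\ y_v,y_{v+2},\ldots,y_{L-1},\ q,\ldots,\ y_1,y_2,\ldots,y_{v-1},\ y_{v+1},y_{v+3},\ldots),
\]
where the stretch between $q$ and $y_1$ lies in $D$ and does not depend on $v$. The length of this cycle does not depend on $v$, and all its vertices except $y_L$ lie in $C$. The other cycles do not depend on $v$ either. So these $\lfloor(L-1)/2\rfloor$ permutations have the same ornament, which proves \eqref{exposed}.

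Given an increasing piece and a decreasing piece, both of length at least two, one of them is exposed by the other. So the unexposed pieces of length at least two all have the same direction. Suppose they increase; otherwise use non-inversions in what follows. Then they take part in no inversion of $\theta$. By \eqref{exposed}, the remaining pieces contain at most $(m+1)(2N+2)$ indices in all. Hence
\[
d(\tau)=d(\theta)\le\tfrac12(m+1)^2(2N+2)^2,
\]
and \eqref{breaks} gives $m\le10\log_2N$.
\end{proof}

Since the lower bounds on $N$ come from Lemma \ref{simulate}, Theorem \ref{converse} remains true if only two monotone blocks may follow $\tau$.

\section{Conclusion and Open Problems}\label{sec:open}

Let $F(d)$ be the largest size of a fibre of $\Phi$ over all $(A,\tau)$ of defect $d$. We have proved that
\[
F(0)=1,\qquad F(1)=3,\qquad 3^d\le F(d)\le20^d .
\]
Concatenating two lists of blocks gives $F(d+d')\ge F(d)F(d')$. By Fekete's lemma, $F(d)^{1/d}$ therefore converges to a limit between $3$ and $20$.

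We conjecture that $F(d)=3^d$, but we have not been able to prove this for any $d\ge2$. Our search allows only three answers to a question that uncovers a single swap, which matches the conjecture. The loss comes from larger clusters and from the answer ``no''. We count these two kinds of answers independently, although they constrain each other.

Steinhardt's theorem also identifies the image of $\Phi$. For positive defect, our proof confines the possible preimages of an ornament to an explicit list, but it does not give a criterion in terms of the necklaces for a preimage to exist. Is there such a criterion, even for $d=1$?

Finally, for Coxeter groups of other types one can intersect a translate of the set of minimal coset representatives with one of the orbits studied in \cite{He}. Is the size of this intersection bounded exponentially in the length of the translating element?

\section{Glossary}\label{sec:glossary}

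The following list recalls the main terms of Section \ref{sec:upper}.
\begin{itemize}
\item walk, template: the color sequence read from a vertex; the multiset of all walks
\item letter: the color of the predecessor of a vertex
\item word, base word: the letters of the vertices in the usual order; the letters in the order of the walks
\item cut, corner: a gap between different walks; a gap between different letters of the base word
\item span: the gaps between the two consecutive occurrences of a letter that correspond to a given gap inside a block
\item end: the first corner obtained by repeatedly applying $g\mapsto g^\downarrow$
\item crossed gap: a gap at which the sorting makes an interchange
\item swap, touched position: an interchange of different letters; a position taking part in one
\item source, live source: a gap with a long span and touched interior; a source whose span is entirely crossed
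\item cluster, segment: a maximal interval of touched positions; one of the parts into which the inner gaps without swaps divide it
\item record: the types of the segments of a cluster, with one gap marked
\end{itemize}

\end{document}
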